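\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}
\title{Tight Bounds for Online Makespan Minimization\\ with Extra Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online makespan minimization when the online algorithm has $n$ identical machines and is compared to an optimal schedule on $m\le n$ machines. Azar, Epstein and van Stee (2000) showed that the best competitive ratio lies between $1+e^{-(1+o(1))n/m}$ and $1+2^{-(1-o(1))n/m}$. The base of the exponential has been open since then.

We close this gap. For all $n\ge m\ge2$ we give a deterministic algorithm whose ratio is at most $1+8(1-1/m)^n$, whereas no randomized algorithm reaches $1+(1-1/m)^n$. The guarantee also holds against the preemptive optimum, and for that benchmark the algorithm is exactly optimal among deterministic algorithms, for every $m$ and $n$. If $m\to\infty$ and $n/m\to\rho$, its ratio tends to $1+W(\rho e^{2-\rho})/\rho$, where $W$ is the Lambert function. We obtain the same rate of decay for jobs that may depart. Finally, we show that exponential decay is lost on machines of different speeds. With $k$ copies of every machine, the best deterministic ratio is $1+(1+o(1))(\ln k)/k$.
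\end{abstract}

\section{Introduction}

In online makespan minimization, jobs $J_1,J_2,\ldots$ of sizes $p_1,p_2,\ldots>0$ are revealed one at a time. Each job must be assigned irrevocably to one of several identical machines before the next job is seen. The \emph{load} of a machine is the total size of its jobs, and the \emph{makespan} is the largest load. Even the best online algorithms can produce almost twice the optimal makespan. This raises the question of how much extra hardware compensates for not knowing the future.

To make the question precise, we give the online algorithm $n$ machines and let $\OPT$ be the optimal makespan on $m$ machines, where $n\ge m\ge 2$. An algorithm is \emph{$c$-competitive} if its makespan is at most $c\cdot\OPT$ on every input. For a randomized algorithm we take the expected makespan on an input fixed in advance. In this paper we determine, up to a constant factor, how far the best value of $c$ is from $1$.

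\medskip
\noindent\textbf{Previous work:}
For $n=m$, Graham's \emph{List} algorithm, which always picks a least loaded machine, is $(2-1/m)$-competitive~\cite{G}. For large $m$, the best deterministic ratio is at least $1.88$~\cite{R} and at most $1.9201$~\cite{FW}; see~\cite{CX} for a recent account. With preemption the optimal ratio is $1/(1-(1-1/m)^m)$~\cite{CVW2}. This value is also a lower bound for randomized non-preemptive algorithms~\cite{CVW1,S}.

Extra machines were studied by Brehob, Torng and Uthaisombut~\cite{BTU} and by Azar, Epstein and van Stee~\cite{AES}. The ratio of \emph{List} becomes $1+(m-1)/n$, and no number of machines allows an online algorithm to reach ratio $1$. Azar et al.\ discovered that the ratio can approach $1$ exponentially fast. They gave a deterministic algorithm with ratio $1+2^{-(1-o(1))n/m}$ and a lower bound of $1+e^{-(1+o(1))n/m}$ for randomized algorithms. They matched the lower bound when the online algorithm may preempt jobs. For the non-preemptive problem they left the gap open and conjectured that the truth is closer to the lower bound. We know of no later improvement.

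Two standard variants will also concern us. \emph{Temporary} jobs depart at unknown times. Here \emph{List} is optimal for $n=m$~\cite{AE} and for $n=m+1$~\cite{AES}. On \emph{related} machines, which have different speeds, constant ratios without extra machines were obtained in~\cite{AAFPW,BCK}. Chen and Xiao~\cite{CX} recently proved an upper bound of $4.858$ and a lower bound of $e$.

\medskip
\noindent\textbf{Our contribution:}
We prove the conjecture of Azar et al.\ in a strong form. In Section~\ref{sec:alg} we present a deterministic algorithm whose ratio $c_{m,n}$ is the root of an explicit equation and satisfies
\[
c_{m,n}\ \le\ 1+(1-1/m)^{n-2m+1}\ \le\ 1+8(1-1/m)^n .
\]
Together with the lower bound of~\cite{AES}, this shows that the best ratio is $1+\Theta((1-1/m)^n)$, uniformly in $m$ and $n$, with or without randomization. It also determines the number of machines needed for ratio $1+\varepsilon$ up to an additive $2m$. For large $m$ this number is about $m\ln(1/\varepsilon)$, while the earlier algorithm needs about $m\log_2(1/\varepsilon)$.

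Section~\ref{sec:lb} contains lower bounds. Our algorithm is $c_{m,n}$-competitive even against the best \emph{preemptive} schedule on $m$ machines, and we show that no deterministic algorithm does better against that benchmark. Against the non-preemptive optimum we improve the known lower bound for deterministic algorithms. For many machines and large $\rho=n/m$, the best deterministic ratio is then $1+Ce^{-\rho}$ with $e^{\gamma}-o(1)\le C\le e^2$, where $\gamma$ is Euler's constant. We do not determine $C$ exactly.

In Section~\ref{sec:temp} we achieve ratio $1+O((1-1/m)^n)$ for temporary jobs. In Section~\ref{sec:rel} we consider related machines and give the online algorithm $k$ copies of each. The best deterministic ratio is $1+(1+o(1))(\ln k)/k$, and randomization can improve the second term by at most a constant factor.

Our main algorithm is the Best Fit rule of bin packing, with a capacity that follows a lower bound on $\OPT$. The analysis shows that the sorted loads always stay below a geometric profile. Suppose that a job is put on a lightly loaded machine. Then it did not fit on the next heavier machine. By induction that machine is light too, so the job is nearly as large as the capacity. Such jobs make the total size grow at almost the rate that occurs in the lower bound.

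Several ingredients come from earlier work. Preferring heavy machines in order to keep others light goes back to~\cite{GW,BFKV,KPT}. Geometric profiles are maintained by the preemptive algorithms of~\cite{CVW2,AES}, which split jobs for this purpose. Lower bounds against estimates of $\OPT$ were studied in~\cite{A} for $n=m$. Sections~\ref{sec:temp} and~\ref{sec:rel} use a separate pool of machines for small jobs, and Section~\ref{sec:rel} reuses machines cyclically. Both devices appear in~\cite{AES}. Guessing $\OPT$ and choosing a slowest suitable machine is due to~\cite{AAFPW}.

\section{An optimal algorithm}\label{sec:alg}

We first define the load profile and the competitive ratio. Throughout the paper let $\mu=m/(m-1)$. For $1\le c<2$ put
\[
g(x)=\frac{m(x-1)}{m-c},\qquad a_0=0,\qquad a_k=\max\{a_{k-1}+1,\ g(a_{k-1})\}\quad(k\ge1).
\]
We write $a_k(c)$ when the dependence on $c$ matters. The algorithm will ensure that the $k$-th largest load is at most a $1/a_k$ fraction of the total load. Let $c_{m,n}$ be the solution $c$ of
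\begin{equation}\label{eq:c}
(c-1)\,a_n(c)=m-1 .
\end{equation}
The next two lemmas are elementary, and we defer their proofs to the appendix.

\begin{lemma}\label{lem:a}
Let $h=\lfloor 2m/c\rfloor$. For $k\le h$ we have $a_k=k$. For $k>h$ we have
\[
a_k=g(a_{k-1})=\frac mc+\Bigl(h-\frac mc\Bigr)\Bigl(1-\frac cm\Bigr)^{h-k}.
\]
\end{lemma}

\begin{lemma}\label{lem:c}
Equation~\eqref{eq:c} has a unique solution $c_{m,n}$ in $[1,2)$. It satisfies $1<c_{m,n}\le1+(m-1)/n$ and
\[
c_{m,n}\le 1+\mu^{-(n-2m+1)}\le 1+8\mu^{-n}.
\]
If $m\to\infty$ and $n/m\to\rho\geq 1$, then $c_{m,n}\to 1+W(\rho e^{2-\rho})/\rho\le 1+e^{2-\rho}$. Here $W$ is the principal branch of the Lambert function.
\end{lemma}

\subsection{Description of the algorithm}

Let $P_t=p_1+\dots+p_t$ and
\[
L_t=\max\{P_t/m,\ p_1,\ldots,p_t\}.
\]
This is the optimal preemptive makespan of the first $t$ jobs on $m$ machines~\cite{M}. In particular it is non-decreasing in $t$ and at most $\OPT$. Let $c=c_{m,n}$. We say that $J_t$ \emph{fits} on a machine if the load of that machine plus $p_t$ is at most $cL_t$.

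\begin{quote}
\textbf{Algorithm BF:} Among the machines on which $J_t$ fits, assign it to one of largest load.
\end{quote}

\begin{theorem}\label{th:bf}
For all $n\ge m\ge2$, BF schedules every job, and its makespan after $t$ jobs is at most $c_{m,n}L_t$. Hence BF is $c_{m,n}$-competitive.
\end{theorem}

Table~\ref{tab} compares the limiting ratio of BF with that of \emph{List} and with the lower bound of~\cite{AES}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$\rho=n/m$ & 1&2&3&4&5&8\\ \hline\hline
\emph{List} & 2&1.5&1.3333&1.25&1.2&1.125\\ \hline
BF & 2&1.4263&1.2012&1.0932&1.0406&1.0024\\ \hline
Randomized lower bound & 1.5820&1.1565&1.0524&1.0187&1.0068&1.0003\\ \hline
\end{tabular}
\caption{Competitive ratios for $m\to\infty$, rounded.}\label{tab}
\end{table}

\subsection{Analysis of the algorithm}

Let $\ell_k(t)$ be the $k$-th largest load after $t$ jobs have been assigned, with $\ell_k(0)=P_0=0$. We first establish the profile.

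\begin{lemma}\label{lem:profile}
If BF has scheduled the first $t$ jobs, then $a_k\,\ell_k(t)\le P_t$ for $k=1,\ldots,n$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $t$ simultaneously. If $a_k=k$, the claim holds for every schedule. By Lemma~\ref{lem:a} we may therefore assume that $k\ge2$ and $a_k=g(a_{k-1})$.

Let $y=\ell_k(t)$. We may assume $y>0$. Let $\tau\le t$ be the first time with $\ell_k(\tau)\ge y$. Then $J_\tau$ was assigned to a machine of load less than $y$, while $k-1$ other machines already had load at least $y$. Put $z=\ell_{k-1}(\tau-1)\ge y$. The machine of load $z$ was more heavily loaded than the one chosen, so $J_\tau$ did not fit on it. Thus
\[
z+p_\tau>cL_\tau\ge cP_\tau/m .
\]
The induction hypothesis gives $P_{\tau-1}\ge a_{k-1}z$. It follows that
\[
P_\tau=P_{\tau-1}+p_\tau>(a_{k-1}-1)z+cP_\tau/m .
\]
Since $a_{k-1}\ge1$ and $z\ge y$, we conclude that
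\[
P_t\ge P_\tau>\frac{m(a_{k-1}-1)}{m-c}\,y=a_ky. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fit}
If BF has scheduled the first $t-1$ jobs, then $J_t$ fits on a least loaded machine.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:profile} and~\eqref{eq:c}, we have $\ell_n(t-1)\le P_{t-1}/a_n=(c-1)(P_t-p_t)/(m-1)$. Using $P_t\le mL_t$, $p_t\le L_t$ and $c<m$, we obtain
\[
\ell_n(t-1)+p_t\le\frac{(c-1)P_t+(m-c)p_t}{m-1}\le\frac{(c-1)m+(m-c)}{m-1}\,L_t=cL_t .\qedhere
\]
\end{proof}

By Lemma~\ref{lem:fit} and induction on $t$, BF schedules every job. Since $L_t$ never decreases, all loads after $t$ jobs are at most $cL_t$. This proves Theorem~\ref{th:bf}.

\section{Lower bounds}\label{sec:lb}

We first show that BF is exactly optimal against the preemptive optimum.

\begin{theorem}
Let $n\ge m\ge2$. For every deterministic non-preemptive online algorithm on $n$ machines there is an input of $t\le n+1$ jobs on which its makespan is at least $c_{m,n}L_t$.
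\end{theorem}

\begin{proof}
Let $c=c_{m,n}$. For $t=1,\ldots,n+1$ define
\[
p_t=a_t-a_{t-1}=\max\Bigl\{1,\ \frac{c\,a_{t-1}-m}{m-c}\Bigr\}.
\]
These sizes are non-decreasing and at least $1$, and $P_t=a_t$. Substituting $a_n=(m-1)/(c-1)$ gives $p_{n+1}=1/(c-1)$. Hence $p_t\le 1/(c-1)$, that is, $cp_t\le p_t+1$ for all $t\le n+1$. Moreover, the inequality $a_t\ge g(a_{t-1})$ is equivalent to $cP_t/m\le p_t+1$. Therefore $cL_t\le p_t+1$.

The adversary presents these jobs in order. As there are only $n$ machines, some $J_t$ is assigned to a non-empty machine. That machine then has load at least $p_t+1\ge cL_t$, and the adversary stops.
\end{proof}

We now return to the non-preemptive optimum. The following bound is due to Azar et al.~\cite{AES} and extends~\cite{CVW1,S}. We include a proof because we need it for every $m$ and $n$.

\begin{theorem}[\cite{AES}]\label{th:rand}
Every randomized online algorithm on $n$ machines has competitive ratio at least $1/(1-\mu^{-n})$.
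\end{theorem}

\begin{proof}
Let $N\ge n$ and $p_t=\mu^t$ for $t=1,\ldots,N$. Note that $\mu^{i+1}+\dots+\mu^t=m(\mu^t-\mu^i)$. Schedule the first $t$ jobs on $m$ machines by \emph{List}, in order of decreasing size. When $J_i$ is placed, some machine has load at most $\mu^t-\mu^i$. So the optimum for these $t$ jobs is $\mu^t$.

Let $C_t$ be the makespan of an $R$-competitive algorithm after $t$ jobs. Among the $j$ most loaded machines of its final schedule, one received none of the last $j-1$ jobs. The $j$-th largest final load is therefore at most $C_{N-j+1}$. Summing over $j$ and taking expectations gives
\[
m(\mu^N-1)=P_N\le\sum_{j=1}^n \mathrm{E}[C_{N-j+1}]\le R\,m(\mu^N-\mu^{N-n}).
\]
Now let $N\to\infty$.
\end{proof}

Theorems~\ref{th:bf} and~\ref{th:rand} and Lemma~\ref{lem:c} give our main result.

\begin{corollary}
For all $n\ge m\ge 2$, the best competitive ratio $R$, deterministic or randomized, satisfies
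\[
1+(1-1/m)^n<R\le 1+8(1-1/m)^n .
\]
For $0<\varepsilon<1$, ratio $1+\varepsilon$ requires more than $\log_\mu(1/\varepsilon)$ machines, and $\lceil\log_\mu(1/\varepsilon)\rceil+2m-1$ machines suffice.
\end{corollary}

The bound of Theorem~\ref{th:rand} is attained by a preemptive algorithm~\cite{AES}. Our last bound shows that deterministic non-preemptive algorithms do lose a constant factor. Let $H_K=1+1/2+\dots+1/K$.

\begin{theorem}
Let $K\ge1$ and $m'=K!\,\lfloor m/K!\rfloor$. If $m'H_K>n$, then every deterministic online algorithm has competitive ratio at least $1+1/K$. Consequently, for $m\to\infty$ and $n/m\to\rho$, the ratio is at least $1+(e^\gamma-o(1))e^{-\rho}$, where $o(1)$ refers to $\rho\to\infty$.
\end{theorem}

\begin{proof}
In stage $i=1,\ldots,K$ the adversary presents $m'/i$ jobs of size $i$. We claim that the jobs of the first $i$ stages have a schedule of makespan $i$ on $m'$ machines. Divide these machines into groups of $i!$, and label the machines of each group with the permutations of $i$ elements. Give each machine one job of size $j$ for each cycle of length $j$ in its permutation. Every load is $i$. For $j\le i$, the permutations have $i!/j$ cycles of length $j$ in total, so exactly $m'/j$ jobs of size $j$ are used. This proves the claim.

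There are $m'H_K>n$ jobs, so in some stage $i$ the algorithm assigns a job to a non-empty machine. The adversary stops, and the ratio is at least $(i+1)/i\ge1+1/K$. For the last statement take the least $K$ with $H_K>\rho$. It satisfies $K=(1+o(1))e^{\rho-\gamma}$.
\end{proof}

\section{Temporary jobs}\label{sec:temp}

The input is now a sequence of arrivals and departures, and \emph{time $t$} is the moment after the $t$-th event. A departing job is removed from its machine. Jobs are never reassigned. The cost of a schedule is the largest load at any time, and $\OPT$ is the least offline cost on $m$ machines. Theorem~\ref{th:rand} still applies, since jobs need not depart.

\subsection{Description of the algorithm}

Let $L_t$ be the maximum, over all times up to $t$, of the size of the largest job present and of $1/m$ times the total size of the jobs present. Again $L_t$ is non-decreasing and at most $\OPT$.

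Let $n\ge4m+1$ and $c=1+\mu^{-(n-4m-1)}$. We split the machines into a set $A$ of $2m-1$ machines and a set $B$ of $n'=n-2m+1$ machines. A job of size $p$ arriving at time $t$ is \emph{small} if $p\le cL_t/2$, and \emph{large} otherwise. As before, it fits on a machine if the resulting load is at most $cL_t$.

\begin{quote}
\textbf{Algorithm TBF:} Assign a small job to a least loaded machine of $A$. Assign a large job to a most loaded machine of $B$ among those on which it fits.
\end{quote}

\begin{theorem}\label{th:temp}
For $n\ge 4m+1$, TBF is $(1+\mu^{-(n-4m-1)})$-competitive for temporary jobs.
\end{theorem}

For smaller $n$, \emph{List} is $2$-competitive. Since $\mu^{4m+1}$ is bounded, the best ratio for temporary jobs is $1+\Theta((1-1/m)^n)$ as well.

\subsection{Analysis of the algorithm}

After a small job of size $p$ is assigned at time $t$, its machine has load at most
\[
\frac{mL_t-p}{2m-1}+p\le\frac{m+(m-1)c}{2m-1}\,L_t\le cL_t .
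\]
It remains to show that every large job fits somewhere. Let $\ell_k(t)$ be the $k$-th largest load in $B$ at time $t$. Put $k_0=2m+2$ and $b_k=m\mu+m\mu^{k-k_0}$ for $k\ge k_0$. Then
\[
b_k>m,\qquad b_{k_0}\le k_0,\qquad b_{k+1}=\mu(b_k-\mu).
\]

\begin{lemma}\label{lem:temp}
If TBF has handled the first $t$ events, then $b_k\,\ell_k(t)\le mL_t$ for $k_0\le k\le n'$.
\end{lemma}

\begin{proof}
We use induction on $k$, for all $t$ simultaneously. Let $y=\ell_k(t)>0$, and choose $k$ machines of $B$ with load at least $y$ at time $t$. For each of them consider the last time, up to $t$, at which its load rose from below $y$ to at least $y$. Name the machines $M_1,\ldots,M_k$ so that these times satisfy $\tau_1<\dots<\tau_k$. Let $q_i$ be the size of the job that arrived at time $\tau_i$, and let $w_i=\max\{y,q_i\}$.

We first show that $M_i$ has load at least $w_i$ at all times in $[\tau_i,t]$. Its load is at least $y$ by the choice of $\tau_i$. Call a job on $M_i$ \emph{new} if it arrived at time $\tau_i$ or later. The other jobs on $M_i$ have total size less than $y$, so $M_i$ holds a new job at all times in $[\tau_i,t]$. It thus suffices to show that every new job has size at least $q_i$, which follows by induction on the arrival time. Indeed, suppose that a job of size $p$ is put on $M_i$ at a time $\tau\in(\tau_i,t]$. It joins a new job of some size $p'\ge q_i$. Since it fits and is large, $p+p'\le cL_\tau<2p$. Hence $p>p'\ge q_i$.

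Let $S_i=w_1+\dots+w_i$. By the previous paragraph, $mL_{\tau_i}\ge S_i$. We now prove $S_i\ge b_iy$ for $i=k_0,\ldots,k$. The case $i=k$ then gives the lemma.

For $i=k_0$ we have $S_i\ge k_0y\ge b_{k_0}y$. Let $i>k_0$, and write $b=b_{i-1}$ and $L=L_{\tau_i}$. At time $\tau_i-1$, all of $M_1,\ldots,M_{i-1}$ are more heavily loaded than $M_i$. By the induction hypothesis for $i-1<k$, one of them has load at most $mL/b$. The arriving job did not fit on that machine. Hence
\[
w_i\ge q_i>cL-\frac{mL}b\ge mL\Bigl(\frac1m-\frac1b\Bigr)\ge S_i\Bigl(\frac1m-\frac1b\Bigr).
\]
Thus $by\le S_{i-1}=S_i-w_i\le S_i(1/\mu+1/b)$. It follows that
\[
S_i\ge\frac{\mu b^2}{b+\mu}\,y\ge\mu(b-\mu)\,y=b_iy .\qedhere
\]
\end{proof}

When a large job arrives at time $t$, Lemma~\ref{lem:temp} provides a machine of $B$ with load at most
\[
mL_{t-1}/b_{n'}\le\mu^{-(n'-k_0)}L_t=(c-1)L_t .
\]
The job has size at most $L_t$ and therefore fits. This proves Theorem~\ref{th:temp}.

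\section{Related machines}\label{sec:rel}

In this section jobs do not depart. The optimum uses machines $M_1,\ldots,M_m$ with speeds $s_1\ge\dots\ge s_m>0$. A job of size $p$ has processing time $p/s_i$ on $M_i$, and loads are measured in processing time. The online algorithm has $k$ copies of each machine. Its ratio must hold for all $m$ and all speeds. For equal speeds, Theorem~\ref{th:bf} gives ratio $1+O(e^{-k})$. Two different speeds already rule this out.

\begin{theorem}\label{th:rellb}
Let $k\ge3$ and $\delta=(\ln k-\ln\ln k)/k$. With $k$ copies of each machine, every deterministic online algorithm has ratio at least $1+\delta$. Every randomized one has ratio at least $1+\delta/4$.
\end{theorem}

\begin{proof}
Take one machine of speed $s>1$ and $N-1$ machines of speed $1$. Let $p_t=s^t$ for $t=1,\ldots,N$. The optimum for the first $t$ jobs is $s^{t-1}$: put $J_t$ on the fast machine and every other job on its own slow machine. After $t$ jobs the online makespan is also at least $s^{t-1}$.

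Call $J_t$ \emph{bad} if it is not assigned to an empty copy of the fast machine. At most $k$ jobs are not bad. If $J_t$ is bad, then the makespan after $t$ jobs is at least $\min\{s^t,s^{t-1}+1\}$. The ratio at that time is thus at least $1+\min\{s-1,s^{-(N-1)}\}$.

For a deterministic algorithm choose $N=k+1$ and $s=1+\delta$. Some job is bad, and $s^{-k}\ge e^{-\delta k}=(\ln k)/k\ge\delta$. For a randomized algorithm choose $N=2k$ and $s=1+\delta/2$. Some fixed job is bad with probability at least $1/2$, and $s^{-2k}\ge e^{-\delta k}\ge\delta$.
\end{proof}

We now match the deterministic bound, including its leading constant.

\subsection{Description of the algorithm}

Let $q=\lceil\sqrt{\log_2k}\,\rceil$, and let $D$ be the largest multiple of $q$ with $(q^2+30q)D\le k$. We assume that $k$ is large enough that $D>0$. The algorithm, called \emph{REL}, works in phases. Each phase has a guess $T$ for $\OPT$. The first guess is $p_1/s_1$, and each new phase multiplies the guess by $2^{1/D}$. For each job, REL first selects a machine and then one of its copies.

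\medskip
\noindent\textbf{Selecting a machine.}
A number in $(2^{j-1},2^j]$, where $j\in\mathbb Z$, has \emph{class} $j$. The class of a job is the class of its size, and a job of class $j$ has \emph{weight} $2^j$. The class of $M_i$ in the current phase is the class of $s_iT$.

Each machine has a \emph{slot} for one job and a \emph{store} for several jobs. These serve only for bookkeeping and are reset to empty when a phase begins. The store of a machine of class $j$ is \emph{full} if its jobs have total weight at least $2^{j+1}$. A job of size $p$ and class $j$ is handled by the first rule that applies.
\begin{enumerate}
\item If some machine $M_i$ of class $j$ has an empty slot and $s_iT\ge p$, put the job in the slot of such a machine of largest index.
\item If some machine of class greater than $j$ has a store that is not full, put the job in the store of such a machine of largest index.
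\item Start the next phase and handle the job again.
\end{enumerate}

\noindent\textbf{Selecting a copy.}
For each $M_i$ we reserve disjoint sets $A_i$ and $B_i$ of copies, with $|A_i|=20qD$ and $|B_i|=(q^2+10q)D$. A phase is \emph{tight} for $M_i$ if $s_iT\le2^{j-1+1/q}$, where $j$ is the class of $M_i$ in that phase.

A job that enters the store of $M_i$ in a phase that is not tight for $M_i$ goes to a least loaded copy in $A_i$. All other jobs of $M_i$ are grouped into \emph{bundles}. A job in the slot forms a bundle by itself. The jobs that enter the store during one tight phase are packed by First Fit into bundles of total processing time at most $T$. Whenever a bundle is opened, it is given the next copy of $B_i$ in cyclic order, and all its jobs go to that copy.

\begin{theorem}\label{th:rel}
REL has competitive ratio at most
\[
2^{1/D}\cdot\frac{k}{k-1}=1+\Bigl(1+O\bigl(1/\sqrt{\log k}\,\bigr)\Bigr)\frac{\ln k}{k}.
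\]
\end{theorem}

\subsection{Analysis of the algorithm}

We first show that the guess is raised only when it is too small.

\begin{lemma}\label{lem:guess}
If rule 3 ends a phase with guess $T$, then $\OPT>T$.
\end{lemma}

\begin{proof}
Suppose that $\OPT\le T$. We consider only the jobs handled in this phase, including the last one, which triggers rule~3. Call a job \emph{declined} if it was not put in a slot. Fix an optimal schedule, and call a job \emph{lifted} if this schedule puts it on a machine of higher class than its own. The schedule cannot put a job on a machine of lower class. It puts at most one job of class $j$ on each machine of class $j$.

We claim that each class $j$ has at least as many lifted jobs as declined jobs. Let $M$ be the machine of class $j$ of smallest index whose slot is empty at the end of the phase. Let $F$ be the set of machines of class $j$ that precede $M$. If there is no such $M$, let $F$ consist of all machines of class $j$. All slots in $F$ are occupied. Consider the $|F|$ jobs in these slots together with the declined jobs of class $j$. If $M$ exists, then by rule~1 each of these jobs takes more than time $T$ on $M$. The same then holds on every machine of class $j$ outside $F$. So the optimal schedule puts at most $|F|$ of these jobs on machines of class $j$ and lifts the others. This proves the claim.

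Let $j_0$ be the smallest class of a job. Let $j^*\ge j_0$ be minimal such that, at the end of the phase, all machines of class greater than $j^*$ have full stores. Since rule~2 does not apply to the last job, that job has class at least $j^*$.

Every job in the store of a machine of class greater than $j^*$ also has class at least $j^*$. This is clear if $j^*=j_0$. Otherwise, by minimality, some machine of class $j^*$ has a store that was never full. Rule~2 then sends no job of class below $j^*$ to a machine of class above $j^*$.

Let $S$ be the sum of $2^{j(i)}$ over all machines $M_i$ whose class $j(i)$ exceeds $j^*$. The full stores and the last job show that the declined jobs of class at least $j^*$ have total weight greater than $2S$. The lifted jobs of class at least $j^*$ are on machines of class greater than $j^*$ in the optimal schedule. Their total size is thus at most $S$, and their total weight is at most $2S$. This contradicts the claim.
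\end{proof}

\begin{lemma}\label{lem:copies}
During a phase with guess $T$, every copy has load at most $Tk/(k-1)$.
\end{lemma}

\begin{proof}
Fix $M_i$ and let $j$ be its class. Each job in its store has weight at most $2^{j-1}<s_iT$. A job is added only if the store is not full, so the store has total weight less than $2^{j+1}+2^{j-1}<5s_iT$. Hence each of its jobs has processing time less than $T$, and together they take less than $5T$. We will use that $2^{-x}\le1-x/2$ for $0\le x\le1$.

Consider $A_i$ first. The jobs placed in the store of $M_i$ in all phases so far have total processing time at most $5T/(1-2^{-1/D})\le10DT$. A least loaded copy in $A_i$ therefore has load at most $T/(2q)$. In a phase that is not tight, a job entering the store has processing time at most
\[
2^{j-1}/s_i<2^{-1/q}T\le\bigl(1-1/(2q)\bigr)T .
\]
So the loads in $A_i$ never exceed the current guess.

Now consider $B_i$. Each bundle takes at most as long as the guess of its phase. Any two bundles that First Fit opens in the same phase together take longer than that guess. Hence the store produces fewer than $10$ bundles in a tight phase.

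The value $\log_2(s_iT)$ grows by $1/D$ per phase, and a phase is tight exactly if this value lies in $(0,1/q]$ modulo $1$. Since $q$ divides $D$, any $D$ consecutive phases include exactly $D/q$ tight ones. So at most $q^2D+10qD=|B_i|$ bundles are opened in any $q^2D$ consecutive phases. By the cyclic order, successive bundles on the same copy belong to phases that are at least $q^2D$ apart. Their guesses differ by a factor of at least $2^{q^2}\ge k$. The load of the copy is thus at most $T(1+1/k+1/k^2+\cdots)=Tk/(k-1)$.
\end{proof}

The first guess is at most $\OPT$. By Lemma~\ref{lem:guess}, every job is eventually assigned and every guess is at most $2^{1/D}\OPT$. Lemma~\ref{lem:copies} now gives the ratio $2^{1/D}k/(k-1)$. Finally, $q^2+30q=\log_2k+O(\sqrt{\log k})$, so $1/D=(1+O(1/\sqrt{\log k}))(\log_2k)/k$. This proves Theorem~\ref{th:rel}.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:a}]
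We have $g(x)\le x+1$ if and only if $x\le2m/c-1$. For $k\le h$, induction gives $a_{k-1}=k-1\le2m/c-1$ and hence $a_k=k$. For $k>h$ we have $a_{k-1}\ge h>2m/c-1$ and hence $a_k=g(a_{k-1})$. The closed form follows from
\begin{equation}\label{eq:g}
g(x)-m/c=\frac{x-m/c}{1-c/m}. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:c}]
We have $a_1=1$. By induction on $k$, the function $a_k(c)$ is continuous, non-decreasing in $c$ and at least $k$. So the left side of~\eqref{eq:c} is continuous and strictly increasing. It is $0$ at $c=1$ and at least $m-1$ at $c=1+(m-1)/n<2$. This proves existence, uniqueness and the first bound. From now on let $c=c_{m,n}$.

If $n<2m-1$, then $c<2<1+\mu^{-(n-2m+1)}$. Let $n\ge 2m-1$. We have $a_{2m-1}-m/c\ge m-1$ and $1/(1-c/m)\ge\mu$. Applying $a_k\ge g(a_{k-1})$ and~\eqref{eq:g} repeatedly gives $a_n\ge(m-1)\mu^{n-2m+1}$. Hence
\[
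c-1=(m-1)/a_n\le\mu^{-(n-2m+1)} .
\]
With $x=1/(2m-1)$ we have $\ln\mu^{2m-1}=2(1+x^2/3+x^4/5+\cdots)$, which decreases in $m$. So $\mu^{2m-1}\le2^3=8$.

For the limit, we first observe that $n\ge h$. Otherwise $a_n=n$ and $cn=n+m-1\ge2m-1$. This gives $c(n+1)>2m$ and hence $h\le n$, a contradiction. By Lemma~\ref{lem:a}, equation~\eqref{eq:c} therefore reads
\[
(c-1)\Bigl(\frac1c+\Bigl(\frac hm-\frac1c\Bigr)\Bigl(1-\frac cm\Bigr)^{h-n}\Bigr)=1-\frac1m .
\]
Let $\bar c\in[1,2]$ be any accumulation point of $c_{m,n}$ as $m\to\infty$ and $n/m\to\rho$. Along a suitable subsequence $h/m\to2/\bar c$, and the equation becomes $(\bar c-1)(1+e^{\bar c\rho-2})=\bar c$. Thus $\bar c-1=e^{2-\bar c\rho}\le e^{2-\rho}$ and
\[
\rho(\bar c-1)\,e^{\rho(\bar c-1)}=\rho e^{2-\rho}.
\]
Hence $\bar c=1+W(\rho e^{2-\rho})/\rho$.
\end{proof}

\end{document}
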